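\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complements of sets of small area]{Scalar curvature rigidity on complements of sets of small area}
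\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a non-empty closed subset of the round sphere $S^n$, $n\ge3$, with small two-dimensional Hausdorff content. We prove that no complete metric on $S^n\setminus Z$ which dominates the round metric on $2$-vectors has scalar curvature at least $n(n-1)$. In particular, Llarull's theorem survives the removal of any smooth closed curve, and of any closed set of Hausdorff dimension less than two. This solves a problem of Gromov, with the optimal dimension bound. We also show that for incomplete metrics Llarull's theorem can fail after the removal of finitely many points.
\end{abstract}

\maketitle

\section{Introduction}

A basic principle of scalar curvature geometry is that a model space cannot be made larger and more positively curved at the same time. Its first sharp instance is the theorem of Llarull \cite{Llarull}: if $n\ge3$ and a metric $g$ on the unit sphere $(S^n,g_0)$ satisfies $\Lambda^2g\ge\Lambda^2g_0$ and $\Sc_g\ge n(n-1)$, then $g=g_0$. Here $\Lambda^2g\ge\Lambda^2g_0$ means that $|v\wedge w|_g\ge|v\wedge w|_{g_0}$ for all tangent vectors $v,w$. Goette--Semmelmann \cite{GS} extended this to manifolds with non-negative curvature operator and non-zero Euler characteristic, and Li--Su--Wang \cite{LSW} to odd-dimensional strictly convex hypersurfaces.

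Gromov \cite{GromovDozen,GromovMetric} studied what happens when a closed set $Z$ is removed and $g$ is a complete metric on its complement. He observed that the relative index theorem of Gromov--Lawson \cite{GL} still gives an obstruction if the Levi-Civita connection is trivial over $Z$, as it is over finite sets and trees. He also pointed out that the obstruction disappears when $Z$ is the $2$-skeleton of a suitable fine triangulation. He posed the problem of deciding whether small sets with non-trivial holonomy, such as generic smooth closed curves, can be removed, and asked about the role of Hausdorff dimension. For circles in spheres of certain dimensions, Orikasa \cite{Orikasa} proved the obstruction under an extra lower bound, in terms of the holonomy, on the $g$-areas of spanning surfaces. Maps that are locally constant at infinity were treated by Zhang \cite{Zhang} and Li--Su--Wang--Zhang \cite{LSWZ}; see \cite{Liu} for quantitative versions.

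We solve Gromov's problem by showing that only the area of $Z$ needs to be small. Recall that the Hausdorff content $\cH^2_\infty(Z)$ is the infimum of $\sum r_i^2$ over all countable coverings of $Z$ by balls of radii $r_i$.

\begin{theorem}\label{thm:sphere}
For each $n\ge3$ there is $\delta_n>0$ with the following property. If $Z\subset S^n$ is closed and non-empty and $\cH^2_\infty(Z)<\delta_n$, then $S^n\setminus Z$ admits no complete metric $g$ with
\[
\Lambda^2g\ge\Lambda^2g_0\qquad\text{and}\qquad\Sc_g\ge n(n-1).
\]
\end{theorem}

Nothing is assumed about the regularity or the holonomy of $Z$, which may even have interior points. The theorem applies to every closed set of Hausdorff dimension less than two. Gromov's skeleta show that this dimension bound is optimal, and that small area cannot be replaced by finite area. We do not determine the best value of $\delta_n$.

The result extends to other targets and to maps. Let $M$ and $Y$ be oriented $n$-manifolds and $Z\subset Y$ a closed set. We say that a smooth map $f\colon M\to Y$ has \emph{degree $d$ off $Z$} if $f^{-1}(L)$ is compact for every compact $L\subset Y\setminus Z$, and $\int_Mf^*\omega=d\int_Y\omega$ for every $n$-form $\omega$ with compact support in $Y\setminus Z$. We call $f$ a \emph{spin map} if $w_2(M)=f^*w_2(Y)$.

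\begin{theorem}\label{thm:main}
Let $(Y^n,g_0)$, $n\ge3$, be a closed connected oriented Riemannian manifold with $\Sc_Y>0$. Assume that either
\begin{enumerate}
\item[(a)] $Y$ has non-negative curvature operator and $\chi(Y)\ne0$, or
\item[(b)] $n$ is odd and $Y$ is a hypersurface of $\R^{n+1}$ with positive definite second fundamental form.
\end{enumerate}
Then there is $\delta_Y>0$ for which the following holds. Let $Z\subset Y$ be closed with $\cH^2_\infty(Z)<\delta_Y$. Let $M^n$ be a complete oriented Riemannian manifold, possibly disconnected, and $f\colon M\to Y$ an area non-increasing spin map of non-zero degree off $Z$. If
\[
\Sc_M\ge\Sc_Y\circ f,
\]
then equality holds identically on some component $M_0$ of $M$. If in addition $0<2\Ric_Y<\Sc_Y\,g_0$, then $M_0$ can be chosen so that $f\colon M_0\to Y$ is a Riemannian covering.
\end{theorem}

Theorem \ref{thm:sphere} follows by taking for $f$ the inclusion of $S^n\setminus Z$, which is not surjective. The same choice gives the next statement. It covers, for example, complex and quaternionic projective spaces of dimension at least four and products of even-dimensional spheres.

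\begin{corollary}
Let $Y$ be as in Theorem \ref{thm:main}, with $0<2\Ric_Y<\Sc_Y\,g_0$. If $Z\subset Y$ is a non-empty closed set of Hausdorff dimension less than two, then $Y\setminus Z$ admits no complete metric $g$ with $\Lambda^2g\ge\Lambda^2g_0$ and $\Sc_g\ge\Sc_Y$.
\end{corollary}

The proof follows the scheme used by J.~Wang \cite{Wang} for spin surgeries on aspherical manifolds, which has antecedents in \cite{Zhang,Cecchini,WangXieWarped}. One deforms a pair of Dirac operators slightly, so that they become invertible at infinity and have a non-zero relative index. The deformation causes a small error on a fixed compact set, and a Poincar\'e inequality absorbs this error as soon as the curvature inequality is strict somewhere. In \cite{Wang} the deformation is a potential, built from a parallel identification of two bundles at infinity. In our setting the holonomy over $Z$ prevents such an identification. The new ingredient is a deformation of the twisting connections. We make them nearly flat over $Z$, and keep them so while $Z$ is collapsed by an area non-increasing homotopy. After the collapse the holonomy can be changed without creating any curvature near $Z$.

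Gromov \cite{GromovDozen,GromovFour} also raised the corresponding question for metrics that need not be complete, under the stronger assumption $g\ge g_0$. Rigidity is known when two antipodal points are removed \cite{BBHW,WangXieWarped}. For an arbitrary finite set it was proved by Chu--Lee--Zhu \cite{CLZ} provided that $g$ is also bounded above by a multiple of $g_0$; see \cite{WangXieLinf,WWX} for larger singular sets of such metrics. We show that for general metrics the answer is negative. In particular, completeness cannot be dropped from Theorem \ref{thm:sphere}.

\begin{theorem}\label{thm:finite}
Let $(Y^n,g_0)$ be a closed Riemannian manifold with $n\ge3$. There are $\varepsilon_0>0$, depending on $(Y,g_0)$, and $c_n>0$, depending only on $n$, with the following property. If $0<\varepsilon\le\varepsilon_0$ and $\Sigma\subset Y$ is a finite $\varepsilon$-dense set, then $Y\setminus\Sigma$ carries a smooth metric $g$ with
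\[
g\ge g_0\qquad\text{and}\qquad\Sc_g\ge c_n\varepsilon^{-2}.
\]
\end{theorem}

Section \ref{sec:prelim} collects the index theory and the twisting bundles that we need. In Section \ref{sec:gap} we construct the deformation and prove a weak form of Theorem \ref{thm:main}, which rules out a uniform gap between the two scalar curvatures. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:finite} contains the proof of Theorem \ref{thm:finite}.

\section{Preliminaries on indices}\label{sec:prelim}

Let $M^n$ be a complete oriented Riemannian manifold. To treat both parities together, let $T$ be a point if $n$ is even and the circle $\R/\Z$ if $n$ is odd.

A \emph{family} on $M$ is a Hermitian bundle $V$ over $M\times T$, together with unitary connections on the restrictions $V_\theta=V|_{M\times\{\theta\}}$ that depend smoothly on $\theta$. Let $F_\theta$ be the curvature of $V_\theta$, and $D_\theta$ the Dirac operator on $S(TM)\otimes V_\theta$. As is usual for spin maps, the two factors need only exist locally, as long as their tensor product is a global bundle. Since $M$ is complete, $D_\theta$ is essentially self-adjoint on $C_c^\infty$. For compactly supported $\sigma$ the Lichnerowicz formula reads
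\begin{equation}\label{eq:Lich}
\|D_\theta\sigma\|^2=\int_M|\nabla\sigma|^2+\Big\langle\Big(\frac{\Sc_M}4+c(F_\theta)\Big)\sigma,\sigma\Big\rangle,
\end{equation}
where $c(F)=\sum_{i<j}c(e_i)c(e_j)\otimes F(e_i,e_j)$ for an orthonormal frame $\{e_i\}$.

For an endomorphism-valued $2$-form $F$, let $|F|$ be the supremum of the operator norms of $F(v,w)$ over $|v\wedge w|\le1$. If $f$ is an area non-increasing map defined on $M$, then
\begin{equation}\label{eq:rough}
|c(f^*F)|\le\tfrac{n^2}2\,|F|\circ f.
\end{equation}

\begin{definition}
A family is \emph{positive at infinity} if there are a compact set $K\subset M$ and $\lambda>0$ such that $\Sc_M/4+c(F_\theta)\ge\lambda$ outside $K$ for all $\theta$. An \emph{admissible homotopy} is defined in the same way with $T\times[0,1]$ in place of $T$, the same $K$ and $\lambda$ being used for all parameters.
\end{definition}

An area non-increasing map may have unbounded differential, so our homotopies will be unbounded perturbations of the Dirac operator. The following lemma shows that the spectrum near zero still varies continuously.

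\begin{lemma}\label{lem:continuity}
Let $D_p$, $p\in T\times[0,1]$, be the operators of an admissible homotopy. Let $0<b<\sqrt\lambda$, and let $\psi$ be a continuous function supported in $[-b,b]$. Then the operators $\psi(D_p)$ have uniformly bounded rank and are norm continuous in $p$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is real and $|\psi|\le1$. On a compact neighborhood of a parameter $p_0$, identify the bundles $V_p$ smoothly and unitarily. Then $D_p-D_{p_0}$ has order zero and tends to zero uniformly on compact subsets of $M$ as $p\to p_0$. Since $C_c^\infty$ is a common core, $\psi(D_p)\to\psi(D_{p_0})$ strongly \cite[Theorems VIII.20 and VIII.25]{RS}.

Let $\Pi_p$ be the spectral projection of $D_p$ for $[-b,b]$, and set $\chi_R=\min\{1,\dist(\cdot,K)/R\}$. By \eqref{eq:Lich} and approximation in the graph norm, every $\sigma$ with $\|\sigma\|\le1$ satisfies
\[
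\sqrt\lambda\,\|\chi_R\Pi_p\sigma\|\le\|D_p(\chi_R\Pi_p\sigma)\|
\le\|\chi_R\Pi_pD_p\Pi_p\sigma\|+\frac1R\le b\|\chi_R\Pi_p\|+\frac1R.
\]
Hence $\|\chi_R\Pi_p\|\le R^{-1}(\sqrt\lambda-b)^{-1}$. The set $\mathcal K$ of all $\Pi_p\sigma$, with $\|\sigma\|\le1$ and $p$ near $p_0$, is also bounded in $H^1_{\mathrm{loc}}$. By Rellich's lemma it is precompact in $L^2$. This bounds the rank of $\Pi_p$.

The self-adjoint operators $Q_p=\psi(D_p)-\psi(D_{p_0})$ map the unit ball into $\mathcal K-\mathcal K$, and they tend to zero uniformly on this precompact set. Therefore $\|Q_p\|^2=\|Q_p^2\|\to0$.
\end{proof}

Let $V$ be positive at infinity, and choose $b$ as above. For even $n$, let $\ind(V)$ be the Fredholm index of the chiral part of $D$. It equals the supertrace of $\psi(D)$ for any even $\psi$ as in the lemma with $\psi(0)=1$. For odd $n$, choose a continuous function $\zeta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-b]$ and to $1$ on $[b,\infty)$. Let $\ind(V)$ be the winding number of
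\[
\theta\longmapsto\det e^{2\pi i\zeta(D_\theta)}.
\]
This integer does not depend on $b$ or $\zeta$. It is the spectral flow of the family, or equivalently its higher index in $K_1(C(T))\cong\Z$.

\begin{proposition}\label{prop:index}
The index has the following properties.
\begin{enumerate}
\item It is invariant under admissible homotopies.
\item It vanishes if there is $\mu>0$ such that $\|D_\theta\sigma\|\ge\mu\|\sigma\|$ for all $\theta$ and all $\sigma\in C_c^\infty$.
\item Let $V^+$ and $V^-$ be positive at infinity and isomorphic as families outside a compact subset of $M$. Extend their connections in the $T$-direction so that this isomorphism is parallel. Then
\[
\ind(V^+)-\ind(V^-)=\pm\int_{M\times T}\hat A(M)\wedge\big(\ch(V^+)-\ch(V^-)\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:continuity}, and part (2) by taking $b<\mu$. Part (3) is the relative index theorem. By \cite[Section 4]{GL} for even $n$, and by \cite{Bunke} with coefficients in $C(T)$ for odd $n$ (see also \cite{XieYu}), the left side is unchanged when the common ends are replaced by a common compact piece. On a closed manifold the formula is the Atiyah--Singer theorem, respectively its version for spectral flow \cite[Section 7]{APS}.
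\end{proof}

We next recall the twisting bundles of Goette--Semmelmann \cite{GS} and Li--Su--Wang \cite{LSW}. From now on we omit $\theta$ from the notation. All estimates are uniform in $\theta$.

\begin{lemma}\label{lem:bundles}
Let $Y$ be as in Theorem \ref{thm:main}. There are families $(E^\pm,\nabla)$ on $Y$, whose curvatures we both denote by $F$, and a number $\kappa\ne0$ with the following properties.
\begin{enumerate}
\item For every area non-increasing spin map $f\colon M^n\to Y$ there is a continuous function $q_f$ on $M$ such that
\[
c(f^*F)\ge-q_f,\qquad q_f\le\tfrac14\Sc_Y\circ f.
\]
\item If $0<2\Ric_Y<\Sc_Y\,g_0$ and $q_f(x)=\frac14\Sc_Y(f(x))$, then $df_x$ is an isometry.
\item For every small open ball $B\subset Y$ there are unitary connections $\widehat\nabla$ on $E^\pm$ for which the two families are isomorphic outside a compact subset of $B$. Moreover, $\int_{Y\times T}(\ch(E^+)-\ch(E^-))=\kappa$.
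\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case (a).} Here $n$ is even. Let $E^\pm$ be the half-spinor bundles of $Y$ with the Levi-Civita connection. They may exist only locally. However, their bundles of homomorphisms are global, and so is $S(TM)\otimes f^*E^\pm$ for a spin map $f$. Every connection used below is obtained by adding a global endomorphism-valued $1$-form.

Choose orthonormal bases with $df(e_i)=\mu_i\bar e_i$ and $\mu_i\ge0$, so that $\mu_i\mu_j\le1$ for $i\ne j$. Let $K_{ij}\ge0$ be the sectional curvature of $\bar e_i\wedge\bar e_j$. The pointwise estimate of \cite[Section 1.2]{GS} is (1) with
\[
q_f=\frac18\Big(\Sc_Y\circ f+\sum_{i\ne j}\mu_i^2\mu_j^2K_{ij}\Big).
\]
In the situation of (2) we have $\mu_i\mu_j=1$ whenever $K_{ij}>0$. Fix $k$. Since $2\Ric_Y<\Sc_Y\,g_0$, there are $i,j\ne k$ with $K_{ij}>0$, and so $\mu_k^2=(\mu_k\mu_i)(\mu_k\mu_j)\le1$. Thus all singular values are at most $1$. Since $\Ric_Y>0$, there is $j$ with $\mu_k\mu_j=1$. Hence $\mu_k=1$.

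Choose a vector field $v$ on $Y$ whose zeros lie in $B$. Clifford multiplication by $v/|v|$ is a unitary map $U\colon E^+\to E^-$ away from the zeros. Keep the connection on $E^+$, and use a cut-off function to make the connection on $E^-$ equal to $U\nabla U^{-1}$ outside a compact subset of $B$. This gives (3), with $\kappa=\pm\chi(Y)$.

\textbf{Case (b).} Let $\Delta^+$ be a half-spinor module of $\R^{n+1}$, and $e_0$ a unit vector. Define $u\colon S^n\to U(\Delta^+)$ by $u(x)=c(e_0)c(x)$. The form $\gamma=u^{-1}du$ is given by $\gamma(v)=-c(x)c(v)$. On the trivial bundle with fiber $\Delta^+$, the connection $d+t\gamma$, $t\in[0,1]$, has curvature $-t(1-t)\gamma\wedge\gamma$, of norm at most $1/2$. The connections for $t=0$ and $t=1$ are conjugate by $u$. After reparametrizing $t$ to be constant near the endpoints, we obtain a family on $S^n$. Let $E^+$ be its pullback by the Gauss map $\nu\colon Y\to S^n$, which is a diffeomorphism. Let $E^-$ be the trivial flat family of the same rank.

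Computing in a singular basis of $d(\nu\circ f)$ gives $c(f^*F)\ge-q_f$ with
\[
q_f=\tfrac12\|\Lambda^2d\nu\circ\Lambda^2df\|_{\tr}\le\tfrac12\tr(\Lambda^2d\nu)\circ f=\tfrac14\Sc_Y\circ f.
\]
Here $\|\cdot\|_{\tr}$ is the trace norm, and the last step is the Gauss equation. As $\Lambda^2d\nu$ is positive definite, equality forces the contraction $\Lambda^2df$ to be an isometry. Since $n\ge3$, so is $df$.

The complement of a point in $Y$ is contractible, and complex bundles over a circle are trivial. So there is a unitary isomorphism $U\colon E^+\to E^-$ away from the center of $B$, and $\widehat\nabla$ is defined as before. Finally, $\kappa$ is a non-zero multiple of $\int_{S^n}\tr(\gamma^n)$. This integral is non-zero, because for an oriented orthonormal frame $\gamma(e_1)\cdots\gamma(e_n)$ is, up to a fixed sign, the Clifford volume element of $\R^{n+1}$, which acts on $\Delta^+$ as a non-zero scalar.
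\end{proof}

\section{Non-existence of a uniform gap}\label{sec:gap}

This section proves the following weak form of Theorem \ref{thm:main}. It contains all the geometric constructions. The full statement needs one more analytic step, which is taken in the next section.

\begin{proposition}\label{prop:gap}
For a suitable $\delta_Y>0$, all $Z$, $M$ and $f$ as in Theorem \ref{thm:main} satisfy $\inf_M(\Sc_M-\Sc_Y\circ f)=0$.
\end{proposition}

Fix an isometric embedding $Y\subset\R^m$. Fix $\ell>0$ so small that the closed $\ell\sqrt m$-neighborhood $\cN$ of $Y$ lies in a tubular neighborhood, and let $\rho\colon\cN\to Y$ be the nearest point retraction. We extend $(E^\pm,\nabla)$ to $\cN$ by pulling back along $\rho$, and write the curvature as
\[
F=\sum_{i<j}F_{ij}\,dx_i\wedge dx_j.
\]

Let $\pi_{ij}\colon\R^m\to\R^2$, $i\ne j$, be the coordinate projections. Call a compact set $Z\subset\R^m$ \emph{$\delta$-thin} if $\area(\pi_{ij}(Z))<\delta$ for all $i\ne j$. A closed set $Z\subset Y$ with $\cH^2_\infty(Z)<\delta/\pi$ is $\delta$-thin, and this is the only property of $Z$ that we shall use.

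We first collapse a thin set without increasing areas near it. The grid in the proof is chosen by averaging, as in the deformation theorem of Federer--Fleming \cite{FF}.

\begin{lemma}\label{lem:collapse}
Let $Z\subset\R^m$ be $\delta$-thin, with $\delta\le\ell^2/(2m^2)$. There are an open set $O\supset Z$ and a smooth homotopy $h_s\colon\R^m\to\R^m$, $s\in[0,1]$, with $h_0=\id$, such that for all $s$:
\begin{enumerate}
\item $|h_s(x)-x|\le\ell\sqrt m$ for all $x$;
\item $h_s$ is area non-increasing on $O$;
\item $h_s(Z)$ is $\delta$-thin;
\item $dh_1$ has rank at most one on $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in[0,\ell)^m$ put $G_i=t_i+\ell\Z$, and consider the compact sets
\[
J_j=\{x_j: x\in Z,\ x_i\in G_i\text{ for some }i\ne j\}\subset\R.
\]
By Fubini's theorem, the average over $t$ of the number of points of $\pi_{ij}(Z)\cap(G_i\times G_j)$ is less than $\delta/\ell^2$. Likewise, the average of the Lebesgue measure $|J_j|$ is less than $(m-1)\delta/\ell$. So the proportion of those $t$ for which one of these intersections is non-empty, or $|J_j|\ge\ell$ for some $j$, is at most $\frac32m(m-1)\delta/\ell^2<1$. We may therefore fix $t$ such that
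\[
J_j\cap G_j=\emptyset\quad\text{and}\quad|J_j|<\ell\qquad\text{for all }j.
\]

Choose a bounded open set $I_j\supset J_j$ whose closure misses $G_j$, and a smooth function $\xi_j\colon\R\to[0,1]$ with $\xi_j=1$ on $I_j$ and $\int\xi_j<\ell$. For small $\tau>0$, the $\tau$-neighborhood of $G_j$ misses $I_j$. Moreover, all $x$ in the $\tau$-neighborhood $O$ of $Z$ satisfy
\begin{equation}\label{eq:grid}
\dist(x_i,G_i)<\tau\quad\Longrightarrow\quad x_j\in I_j\text{ for all }j\ne i.
\end{equation}
Indeed, otherwise letting $\tau\to0$ would produce $x\in Z$ with $x_i\in G_i$ and $x_j\notin I_j$. Let $\beta_j\ge0$ be a smooth $\ell$-periodic function of mean value one, supported in the $\tau$-neighborhood of $G_j$.

Let $v^j_s$ be the path of functions that runs along the segment from $1$ to $1-\xi_j$ for $s\le1/2$, and along the segment from $1-\xi_j$ to $\beta_j$ for $s\ge1/2$. We parametrize it smoothly in $s$. Define
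\[
h_s(x)=\Big(\int_0^{x_1}v^1_s,\ \dots,\ \int_0^{x_m}v^m_s\Big).
\]
The primitives of $1$, $1-\xi_j$ and $\beta_j$ that vanish at $0$ all differ from the identity by at most $\ell$. This gives (1).

The differential $dh_s$ is diagonal with entries $v^j_s(x_j)\ge0$. We claim that
\begin{equation}\label{eq:products}
v^i_s(x_i)\,v^j_s(x_j)\le1\qquad\text{for }x\in O\text{ and }i\ne j.
\end{equation}
If $s\le1/2$, or if all the numbers $\beta_k(x_k)$ vanish, then every entry lies in $[0,1]$. Suppose that $s\ge1/2$ and $\beta_k(x_k)\ne0$. By \eqref{eq:grid}, for $j\ne k$ we have $\xi_j(x_j)=1$ and $\beta_j(x_j)=0$. So all entries but the $k$-th vanish. This proves \eqref{eq:products}, hence (2), and it also proves (4).

Finally, $\pi_{ij}(h_s(Z))$ is the image of $\pi_{ij}(Z)$ under a map of the plane with Jacobian $v^i_sv^j_s$. Thus (3) follows from \eqref{eq:products} and the area formula.
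\end{proof}

Next we remove almost all of the curvature over the moving set $h_s(Z)$. The tool is the classical bound for the Cauchy transform of a planar set of small area; compare \cite{AB}.

\begin{lemma}\label{lem:flatten}
There is a constant $C_0$, depending only on $(\cN,E^\pm,\nabla)$, with the following property. Let $Z$ and $h_s$ be as in Lemma \ref{lem:collapse}, with $\delta\le1$. Then there are $1$-forms $a_s$ on $\cN$, with values in the skew-Hermitian endomorphisms of $E^\pm$ and smooth in $(s,\theta)$, such that
\begin{equation}\label{eq:flatten}
|F-d^\nabla a_s|+|a_s\wedge a_s|<C_0\sqrt\delta\qquad\text{on }h_s(Z).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i<j$. For each $s'$ there is a compactly supported smooth function $\R^2\to[0,1]$ with integral less than $\delta$ which equals $1$ near $\pi_{ij}(h_{s'}(Z))$. The same function works for all $s$ close to $s'$. A partition of unity on $[0,1]$ therefore gives such functions $\phi_s^{ij}$ depending smoothly on $s$.

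Define a smooth $1$-form on the plane by
\[
\alpha^{ij}_s(z)=\frac1{2\pi}\int_{\R^2}\phi^{ij}_s(y)\,\frac{(z_1-y_1)\,dz_2-(z_2-y_2)\,dz_1}{|z-y|^2}\,dy.
\]
It is $*d$ of the logarithmic potential of $\phi^{ij}_s$, so $d\alpha^{ij}_s=\phi^{ij}_s\,dz_1\wedge dz_2$. Comparing $\phi^{ij}_s$ with the indicator function of the disc of area $\delta$ centered at $z$, we get
\[
|\alpha^{ij}_s(z)|\le\frac1{2\pi}\int_{|y|\le\sqrt{\delta/\pi}}\frac{dy}{|y|}=\sqrt{\delta/\pi}.
\]

Set $a_s=\sum_{i<j}F_{ij}\,\pi_{ij}^*\alpha^{ij}_s$. On $h_s(Z)$ all the functions $\phi^{ij}_s\circ\pi_{ij}$ equal $1$, and hence
\[
d^\nabla a_s-F=\sum_{i<j}\nabla F_{ij}\wedge\pi_{ij}^*\alpha^{ij}_s
\]
there. Since $F_{ij}$ and $\nabla F_{ij}$ are bounded on $\cN\times T$, this gives \eqref{eq:flatten}.
\end{proof}

We now fix the constants. Put $\lambda=\frac18\min\Sc_Y$, choose $\delta>0$ with
\begin{equation}\label{eq:delta}
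\delta\le1,\qquad\delta\le\frac{\ell^2}{2m^2},\qquad\frac{n^2}2C_0\sqrt\delta\le\lambda,
\end{equation}
and set $\delta_Y=\delta/\pi$.

Let $Z$, $M$ and $f$ be as in Theorem \ref{thm:main}, and let $d\ne0$ be the degree of $f$ off $Z$. Then
\[
\frac{\Sc_M}4\ge2\lambda,\qquad w\coloneqq\frac{\Sc_M}4-q_f\ge\frac{\Sc_M-\Sc_Y\circ f}4\ge0.
\]
For $s\in[0,1]$ consider the families
\[
V^\pm_s=f^*(E^\pm,\nabla-sa_0)
\]
on $M$. Let $D^\pm_s$ be their Dirac operators, and write $F_s$ for the curvature of $\nabla-sa_0$.

\begin{lemma}\label{lem:estimate}
There are a compact set $K\subset M$ and $C_1>0$ such that, for all $s\in[0,1]$,
\begin{equation}\label{eq:estimate}
\frac{\Sc_M}4+c(f^*F_s)\ge(1-s)w+s\lambda-sC_1\mathbf 1_K.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
F_s=(1-s)F+s\Omega_s,\qquad\Omega_s=F-d^\nabla a_0+s\,a_0\wedge a_0.
\]
By Lemma \ref{lem:bundles}(1), the left side of \eqref{eq:estimate} is therefore at least
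\[
(1-s)w+s\big(2\lambda+c(f^*\Omega_s)\big).
\]
By \eqref{eq:flatten}, there is an open neighborhood $W$ of $Z$ in $Y$ on which $|\Omega_s|<C_0\sqrt\delta$ for all $s$. The set $K=f^{-1}(Y\setminus W)$ is compact. Outside $K$, \eqref{eq:rough} and \eqref{eq:delta} give $|c(f^*\Omega_s)|\le\lambda$. On $K$ this quantity is bounded independently of $s$.
\end{proof}

\begin{lemma}\label{lem:index}
For every $s\in(0,1]$ the families $V_s^\pm$ are positive at infinity, and
\[
\ind(V_s^+)-\ind(V_s^-)=\pm\kappa d\ne0.
\]
\end{lemma}

\begin{proof}
We perform three admissible homotopies and then apply the relative index theorem.

\textbf{Step 1.} By \eqref{eq:estimate}, the families $V_s^\pm$ form an admissible homotopy on each interval $[s_0,1]$ with $s_0>0$. So it suffices to treat $V_1^\pm$.

\textbf{Step 2.} By Lemma \ref{lem:collapse}(1), $h_s$ maps $Y$ into $\cN$. Consider the families
\[
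(h_s\circ f)^*(E^\pm,\nabla-a_s),\qquad s\in[0,1],
\]
which start at $V_1^\pm$. The twisted spinor bundles are defined on $M\times T\times[0,1]$, because spin structures extend along homotopies. The curvature is the pullback by $f$ of
\[
h_s^*\big(F-d^\nabla a_s+a_s\wedge a_s\big).
\]
By \eqref{eq:flatten} and Lemma \ref{lem:collapse}(2), this form has norm less than $C_0\sqrt\delta$ on $Z$. By compactness, the same holds on an open neighborhood $W'\subset O\cap Y$ of $Z$ that does not depend on $(s,\theta)$. On $f^{-1}(W')$, which has compact complement, the curvature term in \eqref{eq:Lich} is at least $2\lambda-\lambda=\lambda$. Thus this homotopy is admissible.

\textbf{Step 3.} The map $H=\rho\circ h_1\colon Y\to Y$ is homotopic to the identity and has rank at most one on $W'$. By Sard's theorem the compact set $H(Z)$ has measure zero, so it misses a small closed ball $\overline B$. Let $\widehat\nabla$ be given by Lemma \ref{lem:bundles}(3) for $B$, and consider the families
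\[
(h_1\circ f)^*\big(E^\pm,\ (1-s)(\nabla-a_1)+s\rho^*\widehat\nabla\big),\qquad s\in[0,1].
\]
A map of rank at most one pulls every $2$-form back to zero. Hence all these connections are flat on $f^{-1}(W')$, and the homotopy is admissible. It ends at
\[
\widehat V^\pm=(H\circ f)^*(E^\pm,\widehat\nabla).
\]

\textbf{Step 4.} Since $H^{-1}(\overline B)$ misses $Z$, the set $(H\circ f)^{-1}(\overline B)$ is compact. Outside it the families $\widehat V^\pm$ are isomorphic.

Extend the connections $\widehat\nabla$ in the $T$-direction, compatibly with the isomorphism of Lemma \ref{lem:bundles}(3). Then $\ch(E^+,\widehat\nabla)-\ch(E^-,\widehat\nabla)$ is a closed even form with compact support in $B\times T$. For either parity of $n$, the even part of $H^*_c(B\times T)$ is concentrated in the top degree. So, up to the differential of a form with compact support in $B\times T$, this form equals $\kappa\,\omega\wedge\omega_T$. Here $\omega$ is an $n$-form of integral one with compact support in $B$, and $\omega_T$ is the unit volume form of $T$. Proposition \ref{prop:index}(3) and Stokes' theorem now give
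\[
\ind(\widehat V^+)-\ind(\widehat V^-)=\pm\kappa\int_Mf^*H^*\omega=\pm\kappa d\int_YH^*\omega=\pm\kappa d.
\]
The second equality holds because $H^*\omega$ has compact support in $Y\setminus Z$. By Proposition \ref{prop:index}(1), the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Suppose that the infimum is positive. Then $\inf w>0$, and for small $s>0$ the right side of \eqref{eq:estimate} has a positive lower bound on all of $M$. By \eqref{eq:Lich} and Proposition \ref{prop:index}(2), both $\ind(V_s^+)$ and $\ind(V_s^-)$ vanish. This contradicts Lemma \ref{lem:index}.
\end{proof}

\section{Rigidity for complete metrics}\label{sec:main}

In \eqref{eq:estimate} the gain $s\lambda$ is present everywhere, while the loss $sC_1$ is confined to a compact set that does not depend on $s$. This is the situation of \cite[Section 4]{Wang}, and we absorb the loss in the same way. We keep the notation of Section \ref{sec:gap}. The Poincar\'e inequality that we need is a form of \cite[Lemma 2.7]{WangXieWarped}.

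\begin{lemma}\label{lem:poincare}
Let $K\subset M$ be compact, and let $w\ge0$ be a continuous function that does not vanish identically on any component of $M$. Then there is $C_2>0$ such that
\[
\int_K|\sigma|^2\le C_2\int_M\big(|\nabla\sigma|^2+w|\sigma|^2\big)
\]
for every compactly supported smooth section $\sigma$ of any Hermitian bundle with any unitary connection.
\end{lemma}

\begin{proof}
Only finitely many components meet $K$, so we may assume that $M$ is connected. Choose a compact connected smooth domain $L\supset K$ whose interior contains a point where $w>0$. The lowest Neumann eigenvalue $\mu$ of $-\Delta+w$ on $L$ is positive. Indeed, an eigenfunction with eigenvalue zero would be constant and would vanish where $w>0$. Apply the resulting inequality to $|\sigma|$, and use Kato's inequality $\big|d|\sigma|\big|\le|\nabla\sigma|$. This gives the claim with $C_2=1/\mu$.
\end{proof}

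\begin{proof}[Proof of Theorem \ref{thm:main}: equality part]
We show that $w=\Sc_M/4-q_f$ vanishes identically on some component of $M$. Suppose not, and let $C_2$ be given by Lemma \ref{lem:poincare} for the set $K$ of Lemma \ref{lem:estimate}. This constant does not depend on the connection, and in particular not on $s$ or $\theta$. For compactly supported $\sigma$, \eqref{eq:Lich} and \eqref{eq:estimate} give
\begin{align*}
\|D_s^\pm\sigma\|^2
&\ge(1-s)\int_M\big(|\nabla\sigma|^2+w|\sigma|^2\big)+s\lambda\|\sigma\|^2-sC_1\int_K|\sigma|^2\\
&\ge(1-s-sC_1C_2)\int_M\big(|\nabla\sigma|^2+w|\sigma|^2\big)+s\lambda\|\sigma\|^2.
\end{align*}
For $s=(1+C_1C_2)^{-1}$ we obtain $\|D^\pm_s\sigma\|^2\ge s\lambda\|\sigma\|^2$ for all $\theta$. Then $\ind(V_s^\pm)=0$ by Proposition \ref{prop:index}(2), contrary to Lemma \ref{lem:index}.

So $w\equiv0$ on a component $M_0$. Since $4q_f\le\Sc_Y\circ f\le\Sc_M$, we conclude that
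\begin{equation}\label{eq:equality}
4q_f=\Sc_Y\circ f=\Sc_M\qquad\text{on }M_0.
\end{equation}
This is the first assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: covering part]
Assume that $0<2\Ric_Y<\Sc_Y\,g_0$. By \eqref{eq:equality} and Lemma \ref{lem:bundles}(2), the restriction of $f$ to $M_0$ is a local isometry. Since $M_0$ is complete and $Y$ is connected, it is a Riemannian covering of $Y$.
\end{proof}

\section{Incomplete metrics on punctured manifolds}\label{sec:finite}

We now prove Theorem \ref{thm:finite}. We remove a small ball around each puncture, choose a conformal factor that vanishes on the boundary spheres, and collapse these spheres to points. The resulting singularities are of the same type as that of the Schwarzschild metric of negative mass. Such zero area singularities were studied by Bray--Jauregui \cite{BJ}; see also Shi--Tam \cite{ST}. What we use is that a metric of this type dominates a multiple of a smooth metric, with uniform constants.

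\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $h=\varepsilon^{-2}g_0$. All distances and Laplacians below refer to $h$, and all constants $C$, $C'$ depend only on $n$. If $\varepsilon_0$ is small, then:
\begin{itemize}
\item the injectivity radius of $h$ exceeds $8$;
\item in normal coordinates on balls of radius $8$, the metric $h$ is within a factor $2$ of the Euclidean metric;
\item the distance $r$ from any point satisfies $\Delta r\le n/r$ for $0<r<8$;
\item $|\Sc_h|\le3/A$, where $A=7^{n+2}$.
\end{itemize}

It suffices to treat a subset of $\Sigma$, since the metric obtained can then be restricted. So we replace $\Sigma$ by a maximal subset $\{p_i\}$ with mutual distances at least $5$. Put $r_i=\dist(\cdot,p_i)$ and $r=\min_ir_i$. Then $r<6$ on $Y$. On the smooth domain $\Omega=\{r>1\}$ solve
\[
-\Delta u=1,\qquad u|_{\partial\Omega}=0.
\]
The solution is smooth and positive in $\Omega$. With $\eta=\min\{1,r-1\}$, we claim that
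\begin{equation}\label{eq:u}
\frac{\eta^2}{2n+2}\le u\le A\qquad\text{on }\Omega.
\end{equation}

For the upper bound, note that on $\{1\le r_i\le7\}$ we have
\[
\Delta\big(A(1-r_i^{-n})\big)\le-nAr_i^{-n-2}\le-n.
\]
Suppose that $u-A(1-r^{-n})$ has a positive maximum. It is attained at some $x\in\Omega$. Choose $i$ with $r_i(x)=r(x)$. Since $r_i\ge r$, the function $u-A(1-r_i^{-n})$ has a local maximum at $x$. But its Laplacian there is at least $n-1>0$, which is impossible.

For the lower bound, fix $x\in\Omega$. The open ball of radius $\eta(x)$ about $x$ lies in $\Omega$. On this ball the function
\[
u-\frac{\eta(x)^2-\dist(\cdot,x)^2}{2n+2}
\]
is superharmonic and has non-negative boundary values. So it is non-negative at $x$, and \eqref{eq:u} follows.

Let $\widetilde g=u^{4/(n-2)}h$ on $\Omega$. By \eqref{eq:u},
\begin{equation}\label{eq:conformal}
\Sc_{\widetilde g}=u^{-\frac{n+2}{n-2}}\Big(\frac{4(n-1)}{n-2}+\Sc_h\,u\Big)\ge A^{-5},
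\qquad
\widetilde g\ge\frac{\eta^8}{(2n+2)^4}\,h.
\end{equation}

Fix a diffeomorphism $\varphi\colon(1,\infty)\to(0,\infty)$ with $\varphi(t)=(t-1)^5$ for $t$ near $1$ and $\varphi(t)=t$ for $t\ge2$. Define a diffeomorphism $\Phi\colon\Omega\to Y\setminus\Sigma$ by
\[
\Phi(\exp_{p_i}(tv))=\exp_{p_i}(\varphi(t)v)\qquad\text{for }|v|=1,\ 1<t\le2,
\]
and by the identity on $\{r\ge2\}$. In normal coordinates the singular values of $d\Phi$ are $\varphi'(t)$ and $\varphi(t)/t$. On $(1,2]$ both are bounded by a constant times $(t-1)^4$. Hence
\[
\Phi^*h\le C\eta^8h\le C'\widetilde g.
\]
The metric $g=C'\varepsilon^2(\Phi^{-1})^*\widetilde g$ on $Y\setminus\Sigma$ therefore satisfies $g\ge\varepsilon^2h=g_0$. By \eqref{eq:conformal}, $\Sc_g\ge(C'A^5)^{-1}\varepsilon^{-2}$.
\end{proof}

For the round sphere, Theorem \ref{thm:finite} gives $g\ge g_0$ with $\Sc_g>n(n-1)$ as soon as $\Sigma$ is dense enough. For flat manifolds a single puncture suffices.

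\begin{example}
Let $(Y^n,g_0)$, $n\ge3$, be closed, connected and flat, and let $p\in Y$. Let $h$ be a multiple of $g_0$ with injectivity radius greater than $8$, and carry out the construction above with $\Sigma=\{p\}$. The lower bound in \eqref{eq:u} did not use the density of $\Sigma$. Since $\Sc_h=0$, the formula in \eqref{eq:conformal} shows that $\Sc_{\widetilde g}$ has a positive lower bound. So $Y\setminus\{p\}$ carries a metric $g\ge g_0$ of uniformly positive scalar curvature. In particular, the once-punctured flat $3$-torus is not length extremal, which answers another question in \cite{GromovDozen}.
\end{example}

\end{document}
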